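\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^{\nu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathsf{L}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{^{(1)}}
\newcommand{\two}{^{(2)}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wrt}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Hardy}[1]{\mathsf{H}^1_{F,\mathrm{#1}}(\Hn)}
\newcommand{\drds}{\,\frac{\mathrm{d}r}{r}\,\frac{\mathrm{d}s}{s}}
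\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The flag Hardy space]{A short proof of the characterisations of the flag Hardy space on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B30, Secondary 22E30, 42B25}
\keywords{Heisenberg group, flag Hardy space, maximal function, square function}

\begin{abstract}
We give a short proof of the theorem of Chen, Cowling, Lee, Li and Ottazzi that atoms, area functions, square functions, maximal functions and Riesz transforms all define the same flag Hardy space on the Heisenberg group.
A pointwise estimate for atoms replaces Journ\'e's covering lemma, a convexity calculation replaces the distribution inequality for the area function, and a single majorant accounts for every change of kernel or aperture.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

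Chen, Cowling, Lee, Li and Ottazzi \cite[Theorem A]{CCLLO} showed that eight definitions of a flag Hardy space on the Heisenberg group $\Hn$ are equivalent.
Our aim is to prove this theorem more simply, for all the kernels and parameters that they allow.
We first recall the history and state the theorem, and then say which parts of the argument are new and which are borrowed.

\subsection*{Background}

The one-parameter Hardy space on $\Hn$ is due to Folland and Stein \cite{FolSte}, and its description by Riesz transforms to Christ and Geller \cite{ChrGel}.
On product spaces, Gundy and Stein \cite{GunSte} and Merryfield \cite{Mer} compared maximal and area functions, Chang and Fefferman \cite{ChaFef} found the atomic decomposition, and Journ\'e \cite{Jou} supplied the covering lemma with which atoms are usually estimated.

Flag structures arose in the work of M\"uller, Ricci and Stein \cite{MRS} on Marcinkiewicz multipliers.
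Han, Lu and Sawyer \cite{HLS} introduced a flag Hardy space on $\Hn$ by means of square functions.
The other characterisations were obtained in the euclidean model by Han, Lee, Li and Wick \cite{HLLW}, and on $\Hn$ in \cite{CCLLO}.
The methods of \cite{CCLLO} were carried to products of stratified groups in \cite{CFLY}; see \cite{Chen, LLWW} for recent work on the related distribution inequalities.

The proof in \cite{CCLLO} is the only one of the whole theorem that we know.
It requires a flag version of Journ\'e's lemma, separate estimates on particles for area functions, maximal functions and singular integrals, a distribution inequality for Poisson integrals, and reproducing formulae with many vanishing moments, constructed by inverting singular integral operators.
None of these is needed here.

\subsection*{Statement of the main result}

We take $\Hn$ to be $\C^\nu\times\R$, with identity $o$ and product
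$(z',t')(z,t)=(z'+z,\,t'+t+c\operatorname{Im}\langle z',z\rangle)$, where $c>0$ is fixed.
It carries the dilations $D_r(z,t)=(rz,r^2t)$, has homogeneous dimension $\delta=2\nu+2$, and has the gauge $\norm{(z,t)}=\max\{|z|_\infty,|t|^{1/2}\}$, where $|z|_\infty$ is the maximum norm on $\R^{2\nu}$.
The \emph{tubes} are the sets
\[
T(g,r,s):=g\,\{(z,t):|z|_\infty<r,\ |t|<r^2+s\}.
\]
Let $\X_1,\dots,\X_{2\nu},\T$ be the left-invariant vector fields that agree with the coordinate derivatives at $o$.
Put $\nabla_1=(\X_1,\dots,\X_{2\nu})$, $\nabla_2=\T$, $\Lap_1=-\sum_j\X_j^2$ and $\Lap_2=-\T^2$.

Functions on $\R$ are viewed as measures on the centre of $\Hn$, so they commute with everything under convolution.
For a pair $\varphi=(\varphi\one,\varphi\two)$ of functions on $\Hn$ and $\R$, set
\[
\varphi\one_r=r^{-\delta}\varphi\one\circ D_{1/r},\qquad
\varphi\two_s=s^{-1}\varphi\two(\cdot/s),\qquad
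\varphi_{r,s}=\varphi\one_r*\varphi\two_s ;
\]
the last is a tensor product if the functions are vector-valued.
We write $\chi$ for the pair of uniform probability densities on the unit balls.

To treat the two factors together, let $G$ stand for $\Hn$ or $\R$.
Correspondingly, $d$ stands for $\delta$ or $1$, $(\nabla,\Lap)$ for $(\nabla_1,\Lap_1)$ or $(\nabla_2,\Lap_2)$, and $\norm{\cdot}$ for the gauge or the modulus.
Put $\rho^\sigma(g)=(1+\norm g)^{-d-\sigma}$; here $\sigma$ is an index, not a power.

\begin{definition*}
A $C^1$ function $\varphi$ on $G$, with values in $\C$ or $\C^n$, is \emph{admissible} if
\[
\norm{\varphi}_*:=\sup_G\,(|\varphi|+|\nabla\varphi|+|\T\varphi|)/\rho^1<\infty .
\]
It is \emph{normalised} if it is also scalar and $\int\varphi=1$.
A \emph{scale measure} $\mu$ is either $\mathrm{d}r/r$ on $\Lambda=\R^+$ or counting measure on $\Lambda=\alpha^\Z$, where $\alpha>1$.
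An admissible $\varphi$ is \emph{w-invertible} for $\mu$ if $\int\varphi=0$ and, for some admissible $\psi$, the integrals $\int_{[a,b)}(\varphi*\psi)_r\wrt\mu(r)$ tend to the Dirac mass $\delta_o$ as distributions when $a\to0$ and $b\to\infty$.
In the vector-valued case, $\varphi*\psi$ includes a sum over components.
A pair has one of these properties when both of its members do.
\end{definition*}

The Poisson bounded families of \cite{CCLLO} are bounded in $\norm{\cdot}_*$, since $\T$ is a multiple of a commutator of horizontal fields.

\begin{definition*}
Fix integers $M,N\geq1$.
An \emph{atom} associated to an open set $E$ of finite measure is a sum $a=\sum_R a_R$ over the maximal subshards $R$ of $E$ such that
\begin{enumerate}
\item[(A1)] $a_R=\Lap_1^M\Lap_2^Nb_R$, where $a_R,b_R\in\Leb^2(\Hn)$ and $\supp b_R\subseteq R^*$;
\item[(A2)] for every choice of signs, $\sum_R\pm a_R$ converges in $\Leb^2(\Hn)$ and has norm at most $|E|^{-1/2}$.
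\end{enumerate}
Shards $R$ and their enlargements $R^*$ are described in Section \ref{ssec:shards}.
\end{definition*}

\begin{definition*}
Let $f\in\Leb^1(\Hn)$.
Its \emph{atomic norm} $\norm f_{\mathrm{atom}}$ is the infimum of $\sum|\lambda_j|$ over all expansions $f=\sum\lambda_ja_j$ in atoms that converge in $\Leb^1(\Hn)$.

For a pair $\varphi$ that is w-invertible for the scale measure that appears in the formula, the \emph{square function norms} are
\begin{align*}
\norm f_{\mathrm{area}}&:=\Bigl\|\Bigl(\iint|f*\varphi_{r,s}|^2*\chi_{r,s}\drds\Bigr)^{1/2}\Bigr\|_1,\\
\norm f_{\mathrm{cts}}&:=\Bigl\|\Bigl(\iint|f*\varphi_{r,s}|^2\drds\Bigr)^{1/2}\Bigr\|_1,\qquad
\norm f_{\mathrm{dis}}:=\Bigl\|\Bigl(\sum_{r,s\in\alpha^\Z}|f*\varphi_{r,s}|^2\Bigr)^{1/2}\Bigr\|_1 .
\end{align*}
For a normalised pair $\varphi$, an aperture $\beta>0$, and a $\norm\cdot_*$-bounded family $\mathsf F$ of pairs that contains a normalised pair, the \emph{maximal function norms} are
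\begin{align*}
\norm f_{\mathrm{radial}}&:=\Bigl\|\sup_{r,s}|f*\varphi_{r,s}|\Bigr\|_1,\qquad
\norm f_{\mathrm{gmax}}:=\Bigl\|\sup_{\theta\in\mathsf F}\sup_{r,s}|f*\theta_{r,s}|\Bigr\|_1,\\
\norm f_{\mathrm{nontan}}&:=\int_{\Hn}\sup_{r,s}\ \sup_{g'\in T(g,\beta r,\beta^2s)}|f*\varphi_{r,s}(g')|\wrt g .
\end{align*}
With $\mathcal R_0$ the identity, $\mathcal R_j=\X_j\Lap_1^{-1/2}$ and $\mathcal H=\T\Lap_2^{-1/2}$, the \emph{Riesz norm} is
\[
\norm f_{\mathrm{Riesz}}:=\sum_{j=0}^{2\nu}\bigl(\norm{\mathcal R_jf}_1+\norm{\mathcal H\mathcal R_jf}_1\bigr).
\]
The space $\Hardy{atom}$ consists of the $f\in\Leb^1(\Hn)$ with finite atomic norm, and likewise for the other seven norms.
\end{definition*}

\begin{theoremA}
For every choice of the data above,
\begin{gather*}
\Hardy{atom}=\Hardy{area}=\Hardy{cts}=\Hardy{dis}=\Hardy{nontan}\\
=\Hardy{radial}=\Hardy{gmax}=\Hardy{Riesz},
\end{gather*}
and the eight norms are equivalent, with constants that depend only on these data.
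\end{theoremA}

\subsection*{New tools and techniques}

First, we bound all the convolutions $f*\theta_{r,s}$ by one positive average of $|f*\varphi_{r',s'}|$ over positions and scales.
This average satisfies a Harnack inequality, which lets us lower the exponent below $1$.
Lowering the exponent is an idea of Str\"omberg and Torchinsky \cite{StrTor}; see Sato \cite{Sat} for related arguments on homogeneous groups.
In the form used here it needs only an arbitrarily small power of decay, so no higher moments have to vanish.
The reproducing formula behind it comes from repeated subtraction, in the spirit of Uchiyama \cite{Uch}.

Second, we show that the radial maximal function of an atom is bounded pointwise by a multiple of $(\M\ind_E)^{2/\delta}\M B$.
Here $\M$ is the flag maximal operator, and $B$ has the size and support of an atom.
H\"older's inequality then does the job of Journ\'e's lemma.

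Third, to pass from maximal functions to square functions, we weight the energy of the heat extension of $f$ by $v^{-3/2}$, where $v$ is the heat extension of the $2/3$ power of the maximal function.
The estimate then follows from two inequalities in one parameter, with no level sets, cut-off functions or $\Leb^4$ Littlewood--Paley theory.
The model is Stein's use of $\Delta(u^p)$ in \cite[Chapter IV]{Ste}, and integrating by parts in one parameter at a time goes back to \cite{Mer, CCLLO}.
The convexity of $U^2v^{p-2}$ for $1<p\leq2$ is well known; Martikainen \cite{Mar} has recently used it for weighted product square function estimates.

The remaining two steps follow known lines.
The atomic decomposition is that of Chang and Fefferman \cite{ChaFef}, with supports controlled by finite propagation speed as in \cite{CDLWY}.
The inclusion of the Riesz space in the others is the randomisation argument of \cite{CCLLO}.
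As there, it rests on the one-parameter theorem of Christ and Geller, which we use nowhere else.
We assume no result about product or flag Hardy spaces.

\subsection*{Plan of the paper}

Section \ref{sec:prelim} shows that the square function norms are equivalent to each other, as are the maximal function norms.
Sections \ref{sec:atomic}, \ref{sec:square} and \ref{sec:maximal} lead from atoms to maximal functions, from square functions to atoms, and from maximal functions to square functions.
Section \ref{sec:Riesz} deals with the Riesz transforms and collects the results.

\section{Preliminaries on the Heisenberg group}\label{sec:prelim}

\subsection{Notation and standard facts}\label{ssec:facts}

The constants implicit in $\lesssim$ and $\eqsim$ depend only on the fixed data.
The gauge is symmetric and satisfies a quasi-triangle inequality.
The tube $T(o,r,s)$ is symmetric, its measure is a multiple of $r^{2\nu}(r^2+s)$, and $T(o,r,s)T(o,r',s')\subseteq T(o,C(r+r'),s+s')$.

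Define $\M f=\sup_{r,s}|f|*\chi_{r,s}$.
Up to constants, $\M f(g)$ dominates the mean of $|f|$ over $T(g,r,s)$, because $\chi_{2r,2s}\gtrsim|T(o,r,s)|^{-1}$ on $T(o,r,s)$.
It also dominates $|f|*\rho^\sigma_r*\rho^\sigma_s(g)$ for $\sigma>0$, the two kernels being on $\Hn$ and $\R$, because $\rho^\sigma\lesssim\sum_{i\geq0}2^{-i\sigma}\chi_{2^i}$.
In turn, $\M$ is dominated by the composition of the Hardy--Littlewood operators of $\Hn$ and of the centre.
Hence $\M$ is bounded on $\Leb^p(\Hn)$ and, by the Fefferman--Stein inequality \cite{FefSte, GLY}, on $\Leb^p(\Hn;\Leb^{\tilde p}(\mu))$, whenever $1<p,\tilde p<\infty$ and $\mu$ is $\sigma$-finite.

Let $\X$ be a component of $\nabla$, and let a tilde denote the right-invariant version of an operator.
Then
\begin{equation}\label{eq:move}
\X(\varphi*\psi)=\varphi*\X\psi\qquad\text{and}\qquad(\X\varphi)*\psi=\varphi*\tilde\X\psi .
\end{equation}
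The kernel $\gamma$ of $e^{-\Lap}$ is a positive even Schwartz function with integral $1$, and $e^{-r^2\Lap}f=f*\gamma_r$ (see \cite[Chapter 1]{FolSte}).
We also write $\gamma$ for the pair of these kernels.
The function $\nabla\gamma$ is w-invertible for $\mathrm{d}r/r$, with $\psi=-4\tilde\nabla\gamma$, since $(\nabla\gamma*\psi)_r=4(\Lap\gamma*\gamma)_r$ is the kernel of $-r\partial_re^{-2r^2\Lap}$.

The wave equation for $\Lap$ has finite propagation speed \cite{Mel}.
So we may fix an even Schwartz function $\Psi\geq0$ on $\R$, with $\Psi(0)>0$ and with Fourier transform supported near $0$, such that on both groups the kernel of $\Psi(r\sqrt\Lap)$ is supported in $\{\norm g\leq r/2\}$ for all $r>0$.

Finally, $(\xi_n)$ is a nonnegative approximate identity in $C_c^\infty(\Hn)$ with supports shrinking to $o$.
The map $f\mapsto\xi_n*f$ commutes with left-invariant operators and sends $\Leb^1$ into $\Leb^1\cap\Leb^2$.

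\subsection{Tilings and shards}\label{ssec:shards}

Strichartz \cite{Str} and Tyson \cite{Tys} constructed a bounded set with null boundary, of the form
\[
T_o=\{(z,t):z\in[-\tfrac12,\tfrac12)^{2\nu},\ f_0(z)-\tfrac1{2\nu}\leq t<f_0(z)\},
\]
with the following property.
For each $j\in\Z$, the \emph{tiles} $D_{(2\nu+1)^j}(gT_o)$, where $g\in\Z^{2\nu}\times(2\nu)^{-1}\Z$, partition $\Hn$, and these partitions are nested.
Such a tile has width $(2\nu+1)^j$ and height $(2\nu+1)^{2j}/2\nu$.
Its projection to $\C^\nu$, called its base, is a cube.

Given tiles $T\subseteq T'$, the part $R$ of $T'$ lying over the base of $T$ is called a \emph{shard}.
Its width $w=w(R)$ is that of $T$, and its height $h=h(R)$ is that of $T'$.
The shards of any one size $(w,h)$ partition $\Hn$.
Since $T'$ has diameter comparable to $h^{1/2}$,
\begin{equation}\label{eq:shard}
|R|=w^{2\nu}h,\qquad w^2\lesssim h,\qquad R\subseteq T(g,Cw,Ch)\quad\forall g\in R .
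\end{equation}
A \emph{subshard} of an open set $E$ is a shard whose interior lies in $E$.
When $|E|$ is finite, every subshard is contained in a maximal one, as measures grow geometrically along a chain.

Of the \emph{enlargements} $R^*$ we require only that, for some constant $c_0\in(0,1)$,
\begin{equation}\label{eq:enlarge}
R\,T(o,c_0w,c_0h)\subseteq R^*\subseteq R\,T(o,w/c_0,h/c_0).
\end{equation}
In \cite{CCLLO}, $R^*$ is obtained from a tube of dimensions comparable to $(w,h)$ whose closure contains $R$, by dilating about its centre by a factor $\kappa>1$.
Hence \eqref{eq:enlarge} holds for every such $\kappa$.\footnote{The explicit dimensions given for this tube in \cite{CCLLO} correspond to $c=1/\nu$, although the group law is printed there with $c=4\nu$. The value of $c$ plays no role in our arguments.}

\subsection{Reproducing formulae}

Let $0<\sigma\leq1$ and $0<\lambda\leq1$.
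If $\norm g\geq1$ and $g=g'g''$, then either $\rho^\sigma_\lambda(g')\lesssim\rho^\sigma(g)$ or $\rho^\sigma(g'')\lesssim\rho^\sigma(g)$.
It follows that
\begin{equation}\label{eq:conv}
\rho^\sigma_\lambda*\rho^\sigma+\rho^\sigma*\rho^\sigma_\lambda\lesssim\rho^\sigma
\end{equation}
on $G$, uniformly in $\lambda$.
By \eqref{eq:move}, this gives
\begin{equation}\label{eq:module}
\norm{\Phi_\lambda*\theta}_*\lesssim\norm\theta_*\qquad\text{whenever }|\Phi|\leq\rho^1 .
\end{equation}

\begin{lemma}\label{lem:gain}
For each $\sigma\in(0,1]$ there is $\eps>0$ such that, if $|\Phi|\leq\rho^\sigma$, $\norm\theta_*\leq1$ and $0<\lambda\leq1$, then
\[
\bigl|\Phi_\lambda*\theta-(\textstyle\int\Phi)\theta\bigr|+\bigl|\theta*\Phi_\lambda-(\textstyle\int\Phi)\theta\bigr|\lesssim\lambda^\eps\rho^{\sigma/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:conv}, the left side is $O(\rho^\sigma)$.
Since $\tilde\X_j-\X_j$ is a linear function of $z$ times $\T$, the first derivatives of $\theta$ along both left- and right-invariant fields are bounded.
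So $|\theta(g'g)-\theta(g)|+|\theta(gg')-\theta(g)|\lesssim\min\{1,\norm{g'}\}$, and the left side is also at most a multiple of
$\int\rho^\sigma(g')\min\{1,\lambda\norm{g'}\}\wrt g'\lesssim\lambda^{\sigma/2}$.
Take a weighted geometric mean of the two bounds.
\end{proof}

For $g\in G$ and $r,r'>0$, define
\[
\omega(g;r,r')=\frac{(r+r'+\norm g)^2}{rr'}
\qquad\text{and}\qquad
k_\eps(g;r,r')=\frac{\omega(g;r,r')^{-\eps}}{(r+r'+\norm g)^{d}} .
\]
Then $k_\eps$ decreases as $\eps$ increases, and
\begin{equation}\label{eq:k}
k_\eps(\cdot\,;r,r')\eqsim\min\{r/r',r'/r\}^\eps\,\rho^{2\eps}_{r+r'} .
\end{equation}

\begin{lemma}\label{lem:reproduce}
Suppose that $\varphi$ is either (a) normalised or (b) w-invertible for $\mu$.
Then there are $\eps\in(0,1/2)$, and in case (a) a scale measure $\mu$, such that the following holds.
If $r>0$ and $\theta$ is scalar and admissible, with $\int\theta=0$ in case (b), then
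\[
\theta_r=\int\varphi_{r'}*\eta^{r,r'}\wrt\mu(r'),
\qquad\text{where}\quad|\eta^{r,r'}|\lesssim\norm\theta_*\,k_\eps(\cdot\,;r,r').
\]
\end{lemma}

\begin{proof}
We may assume that $\norm\theta_*=1$.
We may also take $r=1$: the claim is invariant under dilations from $\Lambda$, and dilations from a compact set change $\norm\theta_*$ and $k_\eps$ by bounded factors.

In case (a), put $\Phi=\varphi$.
In case (b), put $\zeta=\varphi*\psi$ and $\Phi=\int_{[1,\infty)}\zeta_{r'}\wrt\mu(r')$.
As $|\zeta_{r'}(g)|\lesssim r'(r'+\norm g)^{-d-1}$, the function $\Phi$ is bounded, and
\begin{equation}\label{eq:Phi}
\Phi_a=\int_{[a,\infty)}\varphi_{r'}*\psi_{r'}\wrt\mu(r')\qquad\forall a\in\Lambda .
\end{equation}
By hypothesis $\Phi_a\to\delta_o$ as $a\to0$.
So $\Phi=-\int_{(0,1)}\zeta_{r'}\wrt\mu(r')$ away from $o$, whence $|\Phi(g)|\lesssim\norm g^{-d-1}$.
Thus in both cases $|\Phi|\lesssim\rho^1$ and $\int\Phi=1$.

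Take $\lambda\in(0,1)$, lying in $\Lambda$ in case (b), and define
\[
\theta^0=\theta,\qquad\theta^{n+1}=\theta^n-\Phi_{\lambda^n}*\theta^n .
\]
By \eqref{eq:module}, $\norm{\theta^n}_*\leq C^n$, where $C$ is independent of $\lambda$.
By Lemma \ref{lem:gain}, $|\theta^{n+1}|\lesssim(C\lambda^{\eps_0})^n\rho^{1/2}$ for some $\eps_0>0$.
Fix $\lambda$ so small that $C\lambda^{\eps_0/2}\leq1$.
Then, for all small $\eps$,
\begin{equation}\label{eq:series}
|\theta^n|\lesssim\lambda^{n\eps}\rho^{1/2}\qquad\text{and}\qquad\theta=\sum_{n\geq0}\Phi_{\lambda^n}*\theta^n .
\end{equation}
In view of \eqref{eq:k}, this settles case (a), with counting measure on $\lambda^\Z$.

In case (b), insert \eqref{eq:Phi} into \eqref{eq:series}.
Since $\norm{\zeta_{r'}*\theta^n}_\infty\lesssim\lambda^{n\eps}\min\{1,r'^{-d}\}$, we may exchange the sum and the integral.
This gives the required formula with
\[
\eta^{1,r'}=\psi_{r'}*\sum_{n\geq0:\ \lambda^n\leq r'}\theta^n .
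\]
If $r'\leq1$, then $|\eta^{1,r'}|\lesssim r'^{\eps}\rho^{1/2}$ by \eqref{eq:conv}.
If $r'>1$, then $\eta^{1,r'}=(\psi*\Theta_{1/r'})_{r'}$, where $\Theta=\sum_n\theta^n$ is $O(\rho^{1/2})$ and has integral $0$.
So $|\eta^{1,r'}|\lesssim r'^{-\eps}\rho^{1/4}_{r'}$ for small $\eps$, by Lemma \ref{lem:gain}.
Now use \eqref{eq:k}.
\end{proof}

\subsection{Changing kernels and apertures}

Given $\beta>0$ and a $\norm\cdot_*$-bounded family $\mathsf F$ of pairs, write
\[
f^\sharp(g,r,s)=\sup_{\theta\in\mathsf F}\ \sup_{g'\in T(g,\beta r,\beta^2s)}|f*\theta_{r,s}(g')| .
\]

\begin{theorem}\label{thm:compare}
Let $f\in\Leb^1(\Hn)$.

(a) If $\varphi$ is a normalised pair, then $\norm{\sup_{r,s}f^\sharp}_1\lesssim\norm{\sup_{r,s}|f*\varphi_{r,s}|}_1$.

(b) Let $\varphi^{(i)}$ be w-invertible for $\mu_i$, let $\mu=\mu_1\times\mu_2$, and let $\mu'$ be any product of two scale measures.
If all the functions in $\mathsf F$ have integral $0$, then
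\[
\Bigl\|\Bigl(\int(f^\sharp)^2\wrt\mu'\Bigr)^{1/2}\Bigr\|_1\lesssim\Bigl\|\Bigl(\int A_{r,s}^2\wrt\mu\Bigr)^{1/2}\Bigr\|_1,
\]
where $A_{r,s}$ is either $|f*\varphi_{r,s}|$ or $(|f*\varphi_{r,s}|^2*\chi_{r,s})^{1/2}$.
\end{theorem}

\begin{proof}
Take $\eps$, and in case (a) also $\mu_1$ and $\mu_2$, from Lemma \ref{lem:reproduce}.
Write $F_{r,s}=|f*\varphi_{r,s}|$, and define
\[
V(g,r,s)=\int\!\!\int_{\Hn\times\R}F_{r',s'}(gg_1g_2)\,k_\eps(g_1;r,r')\,k_\eps(g_2;s,s')\wrt g_1\wrt g_2\wrt\mu(r',s').
\]
This is finite: by \eqref{eq:k} and the bound $\norm{F_{r',s'}}_1\lesssim\norm f_1$, it is $O(r^{-\delta}\norm f_1)$.
Lemma \ref{lem:reproduce}, applied on both groups and to each component, shows that
\begin{equation}\label{eq:majorant}
|f*\theta_{r,s}(g)|\lesssim V(g,r,s)\qquad\forall\theta\in\mathsf F\cup\{\varphi\}.
\end{equation}

For $x,y\in G$ and $r,r',r''>0$, the quasi-triangle inequality gives
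\[
r+r''+\norm y\lesssim(r'+r''+\norm{x^{-1}y})\,\frac{r+r'+\norm x}{r'},
\]
and hence $k_\eps(x^{-1}y;r',r'')\lesssim\omega(x;r,r')^{\delta+1}k_\eps(y;r,r'')$.
After a change of variables in the definition of $V$, this yields the Harnack inequality
\begin{equation}\label{eq:Harnack}
V(gg_1g_2,r',s')\lesssim W^{\delta+1}\,V(g,r,s),\qquad W:=\omega(g_1;r,r')\,\omega(g_2;s,s').
\end{equation}
From \eqref{eq:majorant} and \eqref{eq:Harnack} we deduce that
\[
f^\sharp\lesssim V\qquad\text{and}\qquad F_{r',s'}(gg_1g_2)\lesssim W^{\delta+1}V(g,r,s).
\]

Choose $q\in(0,1)$ such that $(\delta+1)(1-q)=\eps/2$.
In the definition of $V$, write $F=F^qF^{1-q}$, apply the last inequality to $F^{1-q}$, and divide by $V^{1-q}$.
We obtain
\begin{equation}\label{eq:lower}
V(g,r,s)^q\lesssim\int F_{r',s'}^q*k_{\eps/2}(\cdot\,;r,r')*k_{\eps/2}(\cdot\,;s,s')(g)\wrt\mu(r',s').
\end{equation}
On each group, $k_{\eps/2}(\cdot\,;r,r')\lesssim\chi_{r'}*k_{\eps/2}(\cdot\,;r,r')$, while $F^q*\chi_{r',s'}\leq(F^2*\chi_{r',s'})^{q/2}$.
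So $F$ may be replaced by either choice of $A$ in \eqref{eq:lower}.
By \eqref{eq:k},
\[
f^\sharp(g,r,s)^q\lesssim\int\Bigl(\min\Bigl\{\frac r{r'},\frac{r'}r\Bigr\}\min\Bigl\{\frac s{s'},\frac{s'}s\Bigr\}\Bigr)^{\eps/2}\M(A_{r',s'}^q)(g)\wrt\mu(r',s').
\]
The first factor of the integrand has bounded integrals with respect to both $\mu(r',s')$ and $\mu'(r,s)$.
In case (a), therefore, $(f^\sharp)^q\lesssim\M(\sup_{r',s'}F_{r',s'}^q)$, and we use the boundedness of $\M$ on $\Leb^{1/q}$.
In case (b), Schur's test bounds the $\Leb^{2/q}(\mu')$ norm of $(f^\sharp)^q$ by the $\Leb^{2/q}(\mu)$ norm of $\M(A^q)$, and we use the boundedness of $\M$ on $\Leb^{1/q}(\Hn;\Leb^{2/q}(\mu))$.
\end{proof}

Each function that defines a maximal or square function norm is dominated by one of the expressions on the left in Theorem \ref{thm:compare}, and dominates one of those on the right.
This proves the following.

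\begin{corollary}\label{cor:compare}
On $\Leb^1(\Hn)$, any two maximal function norms are equivalent, and any two square function norms are equivalent, whatever the kernels and apertures.
\end{corollary}

From now on, $\norm f_{\mathrm{cts}}$ is computed with the pair $(\nabla_1\gamma\one,\nabla_2\gamma\two)$, $\norm f_{\mathrm{nontan}}$ with the pair $\gamma$ and $\beta=1$, and $\norm f_{\mathrm{radial}}$ with a smooth normalised pair supported in the open unit balls.

\section{The atomic Hardy space}\label{sec:atomic}

\subsection{Two elementary inequalities}

Let $R$ be a subshard of $E$ of size $(w,h)$, let $g\in R^*\,T(o,r,s)$, and put $m=\max\{1,r/w,s/h\}$.
By \eqref{eq:shard} and \eqref{eq:enlarge}, $R$ lies in $T(g,Cmw,Cmh)$, which has measure $O(m^\delta|R|)$.
Thus, for some constant $c_1>0$,
\begin{equation}\label{eq:far}
\M\ind_E(g)\geq c_1\max\{1,r/w,s/h\}^{-\delta}.
\end{equation}
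In particular, the enlargements of all subshards lie in $E^*:=\{\M\ind_E\geq c_1\}$, and $|E^*|\lesssim|E|$.
So atoms are uniformly bounded in $\Leb^1$, and $\norm f_1\lesssim\norm f_{\mathrm{atom}}$.

\begin{lemma}\label{lem:Poincare}
Let $u$ be a compactly supported distribution on $\Hn$.
If $\supp u$ lies in a left translate of $\{|z|_\infty\leq w\}$, then $\norm u_2\lesssim w^2\norm{\Lap_1u}_2$.
If it lies in a left translate of $\{|t|\leq h\}$, then $\norm u_2\lesssim h^2\norm{\Lap_2u}_2$.
\end{lemma}

\begin{proof}
We may ignore the translation and, by considering $\xi_n*u$, assume that $u$ is smooth.
If $x_1$ is the first real coordinate, then $\X_1x_1=1$, so
\[
\norm u_2^2=-\int x_1\,\X_1|u|^2\leq2w\norm u_2\norm{\X_1u}_2\leq2w\norm u_2^{3/2}\norm{\Lap_1u}_2^{1/2}.
\]
For the second claim, use $t$ and $\T$ in place of $x_1$ and $\X_1$.
\end{proof}

\subsection{The inclusion $\Hardy{atom}\subseteq\Hardy{radial}$}

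\begin{theorem}\label{thm:atom-max}
For all $f\in\Leb^1(\Hn)$, $\norm f_{\mathrm{radial}}\lesssim\norm f_{\mathrm{atom}}$.
\end{theorem}

\begin{proof}
By sublinearity it is enough to bound $\norm a_{\mathrm{radial}}$ for an atom $a=\sum a_R$.
By Fatou's lemma, we may replace $a$ by a finite partial sum.
Divide the shards in this sum into classes $\mathfrak C$ in any way.
Averaging the square of the bound in (A2) over signs that are constant on each class, and on the remaining shards, shows that
\begin{equation}\label{eq:classes}
\sum_{\mathfrak C}\Bigl\|\sum_{R\in\mathfrak C}a_R\Bigr\|_2^2\leq|E|^{-1}.
\end{equation}

Put $u_R=\Lap_1^{M-1}\Lap_2^{N-1}b_R$, so that $a_R=\Lap_1\Lap_2u_R$ and $\supp u_R\subseteq R^*$.
Define
\[
B_w=\frac1{w^2}\sum_{w(R)=w}\Lap_2u_R,\qquad
B^h=\frac1{h^2}\sum_{h(R)=h}\Lap_1u_R,\qquad
B_w^h=\frac1{w^2h^2}\sum_{\substack{w(R)=w\\h(R)=h}}u_R,
\]
and
\[
B=\Bigl(|a|^2+\sum_w|B_w|^2+\sum_h|B^h|^2+\sum_{w,h}|B_w^h|^2\Bigr)^{1/2}.
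\]
Then $B$ vanishes off $E^*$, and we claim that $\norm B_2\lesssim|E|^{-1/2}$.

In $B_w$, group together the shards with the same base.
The sum over one class is supported over a fixed dilate of that base, and for given $w$ these dilates have bounded overlap.
So by Lemma \ref{lem:Poincare}, $\sum_w\norm{B_w}_2^2$ is at most a multiple of the left side of \eqref{eq:classes}.
In $B^h$, group together the shards that lie in the same tile of height $h$.
The sum over one class is supported within distance $Ch^{1/2}$ of that tile, these neighbourhoods have bounded overlap, and the second part of the lemma applies in the same way.
In $B_w^h$, the sets $R^*$ have bounded overlap, and the two parts of the lemma give $\norm{u_R}_2\lesssim w^2h^2\norm{a_R}_2$.
Hence the claim follows from \eqref{eq:classes}.

Next we prove the pointwise estimate
\begin{equation}\label{eq:pointwise}
|a*\varphi_{r,s}(g)|\lesssim(\M\ind_E(g))^{2/\delta}\,\M B(g).
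\end{equation}
Put $K=(c_1/\M\ind_E(g))^{1/\delta}$.
If $K\leq1$, then \eqref{eq:pointwise} holds because $|a|\leq B$.
If $K>1$, then by \eqref{eq:far}, $a_R*\varphi_{r,s}(g)$ vanishes unless $w(R)\leq r/K$ or $h(R)\leq s/K$.
By inclusion and exclusion and \eqref{eq:move}, at the point $g$,
\begin{align*}
a*\varphi_{r,s}={}&\sum_{w\leq r/K}\frac{w^2}{r^2}\,B_w*(\tilde\Lap_1\varphi\one)_r*\varphi\two_s
+\sum_{h\leq s/K}\frac{h^2}{s^2}\,B^h*\varphi\one_r*(\Lap_2\varphi\two)_s\\
&-\sum_{w\leq r/K}\ \sum_{h\leq s/K}\frac{w^2h^2}{r^2s^2}\,B_w^h*(\tilde\Lap_1\varphi\one)_r*(\Lap_2\varphi\two)_s .
\end{align*}
Every convolution here is $O(\M B(g))$.
The coefficients sum to $O(K^{-2})$, because $w$ and $h$ run over geometric progressions.
This proves \eqref{eq:pointwise}.

The exponent $\delta'$ conjugate to $\delta$ lies in $(1,2)$.
By H\"older's inequality and the boundedness of $\M$,
\[
\norm a_{\mathrm{radial}}\lesssim\norm{\M\ind_E}_2^{2/\delta}\,\norm{\M B}_{\delta'}
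\lesssim|E|^{1/\delta}\,|E^*|^{1/\delta'-1/2}\,\norm B_2\lesssim1 .\qedhere
\]
\end{proof}

\section{The square function Hardy spaces}\label{sec:square}

\subsection{Atomic decompositions in $\Leb^2(\Hn)$}

Let $\mathcal Q_{r,s}=r^2\Lap_1e^{-r^2\Lap_1}\,s^2\Lap_2e^{-s^2\Lap_2}$.
This is convolution with the dilates of the pair $(\Lap_1\gamma\one,\Lap_2\gamma\two)$.
For a large constant $\beta$, fixed in the next proof, define
\[
\mathcal Sf(g)=\Bigl(\iint\sup_{g'\in T(g,\beta r,\beta^2s)}|\mathcal Q_{r,s}f(g')|^2\drds\Bigr)^{1/2}.
\]

\begin{theorem}\label{thm:decompose}
If $f\in\Leb^2(\Hn)$ and $\mathcal Sf\in\Leb^1(\Hn)$, then $f\in\Leb^1(\Hn)$ and $\norm f_{\mathrm{atom}}\lesssim\norm{\mathcal Sf}_1$.
\end{theorem}

\begin{proof}
Give $\Hn\times\R^+\times\R^+$ the measure $\mathrm{d}g\wrt r\wrt s/rs$, and put $F(g,r,s)=\mathcal Q_{r,s}f(g)$.
By the spectral theorem for the commuting injective operators $\Lap_1$ and $\Lap_2$, the function $F$ is square integrable, the weak integral
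\[
\mathcal PH=c_2\iint(r^2\Lap_1)^M(s^2\Lap_2)^N\,\Psi(r\sqrt{\Lap_1})\,\Psi(s\sqrt{\Lap_2})\,H(\cdot,r,s)\drds
\]
defines a bounded map from $\Leb^2(\Hn\times\R^+\times\R^+)$ to $\Leb^2(\Hn)$, and $\mathcal PF=f$ for a suitable constant $c_2$.

For a shard $R$ of size $(w,h)$, let
\[
\hat R=R\times\bigl(c_0w/(2\nu+1),\,c_0w\bigr]\times\bigl(c_0h/(2\nu+1)^2,\,c_0h\bigr],
\]
with the last interval replaced by $(0,c_0h]$ when $R$ is a tile.
These tents partition $\Hn\times\R^+\times\R^+$.
On $\hat R$ we have $w\lesssim r$ and $h\lesssim r^2+s$.
So by \eqref{eq:shard}, we may fix $\beta$ such that $R\subseteq T(g,\beta r,\beta^2s)$ whenever $(g,r,s)\in\hat R$.
Then, with $e_R=|R|^{-1}\norm{\ind_{\hat R}F}_2^2$,
\begin{equation}\label{eq:eR}
\sum_Re_R\ind_R\leq(\mathcal Sf)^2 .
\end{equation}

Let $\Omega_\ell=\{\mathcal Sf>2^\ell\}$.
If $e_R>0$, then by \eqref{eq:eR} there is a largest $\ell\in\Z$ such that $|R\cap\Omega_\ell|>|R|/2$, and we place $R$ in the class $\mathfrak R_\ell$.
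Let $E_\ell$ be the union of the interiors of the shards in $\mathfrak R_\ell$, and $Z_\ell$ the union of their tents.
Since $\M\ind_{\Omega_\ell}\gtrsim1$ on $E_\ell$, we have $|E_\ell|\lesssim|\Omega_\ell|$.
By \eqref{eq:eR},
\begin{equation}\label{eq:level}
\norm{\ind_{Z_\ell}F}_2^2\leq2\sum_{R\in\mathfrak R_\ell}e_R\,|R\setminus\Omega_{\ell+1}|
\leq2\int_{E_\ell\setminus\Omega_{\ell+1}}(\mathcal Sf)^2\lesssim4^\ell|E_\ell| .
\end{equation}

Fix $\ell$.
Assign each $R\in\mathfrak R_\ell$ to one maximal subshard $S$ of $E_\ell$ that contains it, and let $Z_{\ell,S}$ be the union of the tents of the shards assigned to $S$.
Then $Z_{\ell,S}\subseteq S\times(0,c_0w(S)]\times(0,c_0h(S)]$.
Hence the integral
\[
b_S=c_2\iint r^{2M}s^{2N}\,\Psi(r\sqrt{\Lap_1})\,\Psi(s\sqrt{\Lap_2})\,(\ind_{Z_{\ell,S}}F)(\cdot,r,s)\drds
\]
converges absolutely in $\Leb^2$, by the Cauchy--Schwarz inequality.
By \eqref{eq:enlarge} and the choice of $\Psi$, it is supported in $S^*$.
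Further, $a_S:=\mathcal P(\ind_{Z_{\ell,S}}F)=\Lap_1^M\Lap_2^Nb_S$.

The sets $Z_{\ell,S}$ partition $Z_\ell$.
So by \eqref{eq:level}, every sum $\sum_S\pm a_S$ converges in $\Leb^2$, with norm at most $C2^\ell|E_\ell|^{1/2}$.
Thus $\mathcal P(\ind_{Z_\ell}F)$ is an atom multiplied by $\lambda_\ell:=C2^\ell|E_\ell|$, and
\[
\sum_\ell\lambda_\ell\lesssim\sum_\ell2^\ell|\Omega_\ell|\lesssim\norm{\mathcal Sf}_1 .
\]
The series $\sum_\ell\mathcal P(\ind_{Z_\ell}F)$ therefore converges in $\Leb^1$, and its sum is $f$, because it converges to $\mathcal PF$ in $\Leb^2$.
\end{proof}

\subsection{The inclusion $\Hardy{cts}\subseteq\Hardy{atom}$}

The quantity $\norm f_{\mathrm{cts}}$ is the $\Leb^1$ norm of the Hilbert space valued function $g\mapsto(f*\varphi_{r,s}(g))_{r,s}$.
Replacing $f$ by $\xi_n*f$ convolves this function with $\xi_n$.
So, for $f\in\Hardy{cts}$,
\begin{equation}\label{eq:dense}
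\norm{\xi_n*f-f}_{\mathrm{cts}}+\norm{\xi_n*f-f}_1\to0 .
\end{equation}

\begin{corollary}\label{cor:square-atom}
For all $f\in\Leb^1(\Hn)$, $\norm f_{\mathrm{atom}}\lesssim\norm f_{\mathrm{cts}}$.
\end{corollary}

\begin{proof}
Suppose that the right side is finite, and let $\eps>0$.
By \eqref{eq:dense}, $f$ is the sum in $\Leb^1$ of functions $f_k\in\Leb^1\cap\Leb^2$ with $\sum_k\norm{f_k}_{\mathrm{cts}}\leq\norm f_{\mathrm{cts}}+\eps$.
By Theorem \ref{thm:compare}(b), $\norm{\mathcal Sf_k}_1\lesssim\norm{f_k}_{\mathrm{cts}}$.
Apply Theorem \ref{thm:decompose} to each $f_k$ and add the decompositions.
\end{proof}

\section{The maximal function Hardy spaces}\label{sec:maximal}

\subsection{Two energy inequalities}

In this subsection, $(\nabla,\Lap)$ is either $(\nabla_1,\Lap_1)$ or $(\nabla_2,\Lap_2)$, acting on $\Hn$ in both cases.
A real function $U$ on $\Hn\times[\tau_0,\infty)$ is a \emph{regular solution} if $\partial_\tau U=-\Lap U$, and $U$ and all its left-invariant derivatives are continuous in $\tau$ with values in $\Leb^2\cap\Leb^\infty$.
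We write $\iint$ for the integral over $\Hn\times[\tau_0,\infty)$, and $\int_{\tau_0}$ for the integral over $\Hn$ at time $\tau_0$.

\begin{lemma}\label{lem:energy}
Let $U$, $u$ and $v-\eps$ be regular solutions, where $\eps>0$, $v\geq\eps$ and $u^2\leq v^3$.
Then, with absolute constants,
\begin{gather}
\iint v^{-3/2}|\nabla U|^2\lesssim\int_{\tau_0}v^{-3/2}U^2+\iint v^{-7/2}U^2|\nabla v|^2,\label{eq:E1}\\
\iint v^{-1/2}|\nabla U|^2+\iint v^{-7/2}U^2|\nabla u|^2\lesssim\int_{\tau_0}v^{-1/2}U^2 .\label{eq:E2}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y=(U,u,v)$, and let $\Phi(Y)$ be the product of $U^2$ and a nonnegative function of $(u,v)$ that is smooth where $v>0$.
By the chain rule,
\[
-(\partial_\tau+\Lap)\,\Phi(Y)=\sum_{\X}\Phi''(Y)[\X Y,\X Y],
\]
where $\X$ runs over the components of $\nabla$.
By regularity, $\Phi(Y)$ and its derivatives are integrable over $\Hn$, so $\int_{\Hn}\Lap\,\Phi(Y)=0$.
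Since $\Phi\geq0$,
\begin{equation}\label{eq:Green}
\int_{\tau_0}^{\tau'}\!\!\int_{\Hn}\sum_{\X}\Phi''(Y)[\X Y,\X Y]\wrt g\wrt\tau\leq\int_{\Hn}\Phi(Y(g,\tau_0))\wrt g\qquad\forall\tau'>\tau_0 .
\end{equation}

Fix $\X$, and put $x=\X U$, $y=U\X v/v$, $z=U\X u/v^{3/2}$ and $\vartheta=u/v^{3/2}\in[-1,1]$.
The Hessian of $U^2v^{-a}$ in the direction $\X Y$ is $v^{-a}Q_a$, where
\[
Q_a=2x^2-4axy+a(a+1)y^2 .
\]
As $Q_{3/2}\geq x^2-6y^2$, the choice $\Phi=U^2v^{-3/2}$ in \eqref{eq:Green} gives \eqref{eq:E1}.

For \eqref{eq:E2}, take $\Phi=AU^2v^{-1/2}+U^2u^2v^{-7/2}$, where $A$ is a constant.
Then $\Phi\leq(A+1)U^2v^{-1/2}$, and by the product rule the Hessian of $\Phi$ is
\[
v^{-1/2}\bigl(AQ_{1/2}+\vartheta^2Q_{7/2}+\vartheta z(8x-14y)+2z^2\bigr).
\]
The form $Q_{1/2}=2x^2-2xy+\frac34y^2$ is positive definite.
So for large $A$ the Hessian is at least $v^{-1/2}(x^2+z^2)$, and \eqref{eq:E2} follows.
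\end{proof}

\subsection{The inclusion $\Hardy{nontan}\subseteq\Hardy{cts}$}

\begin{theorem}\label{thm:max-square}
For all $f\in\Leb^1(\Hn)$, $\norm f_{\mathrm{cts}}\lesssim\norm f_{\mathrm{nontan}}$.
\end{theorem}

\begin{proof}
We may assume that $f$ is real and nonzero, and that its nontangential maximal function $f^*$ is integrable.
For $\tau_1>0$ and $\tau_2\geq0$, let
\[
u=e^{-\tau_1\Lap_1-\tau_2\Lap_2}f\qquad\text{and}\qquad v_0=C\,e^{-\tau_1\Lap_1-\tau_2\Lap_2}\bigl((f^*)^{2/3}\bigr).
\]
On $T(g,r,s)$ we have $f^*\geq|u(g,r^2,s^2)|$, and the mass of $\gamma_{r,s}$ on $T(o,r,s)$ is bounded below.
So we may fix $C$ such that $u^2\leq v_0^3$.
The positive function $v^*=\sup_{\tau_1,\tau_2}v_0$ is dominated by a multiple of $\M((f^*)^{2/3})$, whence
\begin{equation}\label{eq:vstar}
\int_{\Hn}(v^*)^{3/2}\lesssim\norm{f^*}_1 .
\end{equation}

Fix $\eps>0$, put $v=v_0+\eps$, and restrict attention to $\tau_1\geq\eps$.
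There $u$ and $v_0$ are convolutions of functions in $\Leb^1$ and $\Leb^{3/2}$ with Schwartz functions, so they are regular solutions in each time variable.
Because $\T$ is central, $\X_ju$ is a regular solution in $\tau_2$, and $\T v$ is a regular solution in $\tau_1$.

Let $\langle\cdot\rangle_{12}$ denote the integral over $\Hn$, $\tau_1\geq\eps$ and $\tau_2\geq0$.
Let $\langle\cdot\rangle_1$, $\langle\cdot\rangle_2$ and $\langle\cdot\rangle_0$ denote the integrals over the face $\tau_2=0$, the face $\tau_1=\eps$, and their intersection.
Then
\begin{align*}
\langle v^{-3/2}|\nabla_2\nabla_1u|^2\rangle_{12}&\lesssim\langle v^{-3/2}|\nabla_1u|^2\rangle_1+\langle v^{-7/2}|\nabla_1u|^2|\nabla_2v|^2\rangle_{12},\\
\langle v^{-3/2}|\nabla_1u|^2\rangle_1&\lesssim\langle v_0^{3/2}\rangle_0+\langle v^{-1/2}|\nabla_1v|^2\rangle_1,\\
\langle v^{-7/2}|\nabla_1u|^2|\nabla_2v|^2\rangle_{12}&\lesssim\langle v^{-1/2}|\nabla_2v|^2\rangle_2,\\
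\langle v^{-1/2}|\nabla_iv|^2\rangle_i&\lesssim\langle v_0^{3/2}\rangle_0\qquad(i=1,2).
\end{align*}
The first line is \eqref{eq:E1} in $\tau_2$ with $U=\X_ju$, summed over $j$ and integrated in $\tau_1$.
The second is \eqref{eq:E1} in $\tau_1$ with $U=u$, combined with $u^2\leq v_0^3$.
The third is \eqref{eq:E2} in $\tau_1$ with $U=\T v$, integrated in $\tau_2$.
The fourth is \eqref{eq:E2} in $\tau_i$ with $U=v_0$.

These inequalities and \eqref{eq:vstar} show that $\langle(v^*+\eps)^{-3/2}|\nabla_2\nabla_1u|^2\rangle_{12}\lesssim\norm{f^*}_1$, uniformly in $\eps$.
Let $J=\int_0^\infty\int_0^\infty|\nabla_2\nabla_1u|^2\wrt\tau_1\wrt\tau_2$.
By monotone convergence, $\int_{\Hn}(v^*)^{-3/2}J\lesssim\norm{f^*}_1$.
The substitution $\tau_1=r^2$, $\tau_2=s^2$ shows that $J^{1/2}$ is twice the square function of $f$, so
\[
2\norm f_{\mathrm{cts}}\leq\Bigl(\int_{\Hn}(v^*)^{-3/2}J\Bigr)^{1/2}\Bigl(\int_{\Hn}(v^*)^{3/2}\Bigr)^{1/2}\lesssim\norm{f^*}_1 .\qedhere
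\]
\end{proof}

\section{Singular integrals and the proof of Theorem A}\label{sec:Riesz}

Let $\mathcal K$ be one of the operators $\mathcal R_j$ or $\mathcal H\mathcal R_j$.
It is bounded on $\Leb^2$ and commutes with left translations.
So its transpose sends a test function to a function all of whose right-invariant derivatives lie in $\Leb^2$, and which is therefore bounded.
Thus $\mathcal K$ extends continuously from $\Leb^1$ to the distributions, and $\mathcal K(\xi_n*f)=\xi_n*\mathcal Kf$.
The Riesz norm is understood in this sense.

\subsection{The inclusion $\Hardy{cts}\subseteq\Hardy{Riesz}$}

\begin{theorem}\label{thm:square-Riesz}
For all $f\in\Leb^1(\Hn)$, $\norm f_{\mathrm{Riesz}}\lesssim\norm f_{\mathrm{cts}}$.
\end{theorem}

\begin{proof}
Work on either group $G$, and let $\X$ be a component of $\nabla$.
Since $\Lap^{-1/2}=2\pi^{-1/2}\int_0^\infty e^{-r^2\Lap}\wrt r$, the operator $\Lap e^{-\Lap}\X\Lap^{-1/2}$ has the kernel
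\[
\zeta=2\pi^{-1/2}\int_0^\infty\bigl(\Lap\X(\gamma_r)\bigr)*\gamma\wrt r .
\]
For $r\leq1$, write the integrand as $\gamma_r*\tilde\X\tilde\Lap\gamma$.
For $r\geq1$, write it as $r^{-3}(\Lap\X\gamma)_r*\gamma$, and note that $|(\Lap\X\gamma)_r|\lesssim r\rho^1$.
By \eqref{eq:module}, its $\norm\cdot_*$ norm is $O(\min\{1,r^{-2}\})$.
Hence $\zeta$ is admissible and has integral $0$.

Take $f\in\Leb^1\cap\Leb^2$ with $\norm f_{\mathrm{cts}}$ finite.
By homogeneity, $\mathcal Q_{r,s}\mathcal Kf=f*\theta_{r,s}$, where each member of the pair $\theta$ is of the form $\Lap\gamma$ or $\zeta$.
Theorem \ref{thm:decompose}, applied to $\mathcal Kf$, and Theorem \ref{thm:compare}(b) give
\[
\norm{\mathcal Kf}_1\lesssim\norm{\mathcal Kf}_{\mathrm{atom}}\lesssim\norm{\mathcal S\mathcal Kf}_1\lesssim\norm f_{\mathrm{cts}} .
\]
For general $f\in\Hardy{cts}$, this bound and \eqref{eq:dense} show that $\mathcal K(\xi_n*f)$ converges in $\Leb^1$.
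The limit is $\mathcal Kf$, which therefore satisfies the same bound.
\end{proof}

\subsection{The inclusion $\Hardy{Riesz}\subseteq\Hardy{cts}$}

We use two results from the one-parameter theory.
First, if $u$ and its Riesz transforms $\mathcal R_ju$ are integrable, then $u$ lies in the Folland--Stein Hardy space, with control of the norm \cite{ChrGel}, and the Littlewood--Paley function is bounded from that space to $\Leb^1$ \cite[Chapter 7]{FolSte}.
Thus
\begin{equation}\label{eq:CG}
\Bigl\|\Bigl(\int_0^\infty|u*(\nabla_1\gamma\one)_r|^2\,\frac{\mathrm{d}r}r\Bigr)^{1/2}\Bigr\|_1\lesssim\sum_{j=0}^{2\nu}\norm{\mathcal R_ju}_1 .
\end{equation}
Second, fix $\psi$ on $\R$ with $\hat\psi\in C_c^\infty(\R\setminus\{0\})$ and $\sum_{k\in\Z}\hat\psi(2^k\cdot)^2=1$ away from $0$.
By the Mikhlin multiplier theorem on $\mathsf H^1(\R)$ \cite[Chapter VII]{Ste},
\begin{equation}\label{eq:Mikhlin}
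\Bigl\|\sum_{|k|\leq m}\pm\,u*\psi_{2^k}\Bigr\|_{\Leb^1(\R)}\lesssim\norm u_{\Leb^1(\R)}+\norm{\mathcal Hu}_{\Leb^1(\R)},
\end{equation}
uniformly in $m$ and the signs.

\begin{theorem}\label{thm:Riesz-square}
For all $f\in\Leb^1(\Hn)$, $\norm f_{\mathrm{cts}}\lesssim\norm f_{\mathrm{Riesz}}$.
\end{theorem}

\begin{proof}
Since $\norm{\xi_n*f}_{\mathrm{Riesz}}\leq\norm f_{\mathrm{Riesz}}$, Fatou's lemma allows us to assume that $f\in\Leb^1\cap\Leb^2$.
Let $u=\sum_{|k|\leq m}\pm f*\psi_{2^k}$.
Central convolutions commute with $\mathcal R_j$.
So \eqref{eq:Mikhlin}, applied to $\mathcal R_jf(z,\cdot)$ and integrated in $z$, bounds the right side of \eqref{eq:CG} by a multiple of $\norm f_{\mathrm{Riesz}}$.
Average \eqref{eq:CG} over the signs, use Khinchin's inequality in Hilbert space, and let $m\to\infty$.
The result is
\[
\Bigl\|\Bigl(\sum_{k\in\Z}\int_0^\infty|f*(\nabla_1\gamma\one)_r*\psi_{2^k}|^2\,\frac{\mathrm{d}r}r\Bigr)^{1/2}\Bigr\|_1\lesssim\norm f_{\mathrm{Riesz}} .
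\]
Now $\nabla_1\gamma\one$ is w-invertible for $\mathrm{d}r/r$, and $\psi$ for counting measure on $2^\Z$.
By Theorem \ref{thm:compare}(b), the left side dominates a multiple of $\norm f_{\mathrm{cts}}$.
\end{proof}

\subsection{Conclusion of the proof of Theorem A}

By Corollary \ref{cor:square-atom}, Theorem \ref{thm:max-square}, Corollary \ref{cor:compare} and Theorem \ref{thm:atom-max}, in this order,
\[
\norm f_{\mathrm{atom}}\lesssim\norm f_{\mathrm{cts}}\lesssim\norm f_{\mathrm{nontan}}\lesssim\norm f_{\mathrm{radial}}\lesssim\norm f_{\mathrm{atom}}
\qquad\forall f\in\Leb^1(\Hn),
\]
for all $M,N\geq1$ and every choice of enlargements.
Corollary \ref{cor:compare} extends the equivalence to all the other square function and maximal function norms, and Theorems \ref{thm:square-Riesz} and \ref{thm:Riesz-square} extend it to the Riesz norm.
\qed

\begin{thebibliography}{99}

\bibitem{ChaFef} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. \textbf{112} (1980), 179--201.

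\bibitem{Chen} J. Chen, \emph{Fefferman--Stein type distribution function inequalities on product spaces}, arXiv:2611.11186.

\bibitem{CCLLO} P. Chen, M. G. Cowling, M.-Y. Lee, J. Li and A. Ottazzi, \emph{Flag Hardy space theory on Heisenberg groups and applications}, arXiv:2102.07371.

\bibitem{CDLWY} P. Chen, X. T. Duong, J. Li, L. A. Ward and L. Yan, \emph{Product Hardy spaces associated to operators with heat kernel bounds on spaces of homogeneous type}, arXiv:1510.02559.

\bibitem{ChrGel} M. Christ and D. Geller, \emph{Singular integral characterizations of Hardy spaces on homogeneous groups}, Duke Math. J. \textbf{51} (1984), 547--598.

\bibitem{CFLY} M. G. Cowling, Z. Fan, J. Li and L. Yan, \emph{Characterizations of product Hardy spaces on stratified groups by singular integrals and maximal functions}, arXiv:2210.01265.

\bibitem{FefSte} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

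\bibitem{FolSte} G. B. Folland and E. M. Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. \textbf{104} (2009), 296--310.

\bibitem{GunSte} R. F. Gundy and E. M. Stein, \emph{$H^p$ theory for the poly-disc}, Proc. Nat. Acad. Sci. U.S.A. \textbf{76} (1979), 1026--1029.

\bibitem{HLLW} Y. Han, M.-Y. Lee, J. Li and B. D. Wick, \emph{Maximal function, Littlewood--Paley theory, Riesz transform and atomic decomposition in the multi-parameter flag setting}, arXiv:1611.05296.

\bibitem{HLS} Y. Han, G. Lu and E. Sawyer, \emph{Flag Hardy spaces and Marcinkiewicz multipliers on the Heisenberg group}, Anal. PDE \textbf{7} (2014), 1465--1534.

\bibitem{Jou} J.-L. Journ\'e, \emph{A covering lemma for product spaces}, Proc. Amer. Math. Soc. \textbf{96} (1986), 593--598.

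\bibitem{LLWW} J. Li, C.-W. Liang, C. Wen and Q. Wu, \emph{Maximal functions with twisted structures, distribution inequality and applications}, arXiv:2604.00345.

\bibitem{Mar} H. Martikainen, \emph{The Zygmund conjecture and the geometry of multiparameter maximal operators}, arXiv:2609.23895.

\bibitem{Mel} R. Melrose, \emph{Propagation for the wave group of a positive subelliptic second-order differential operator}, in: Hyperbolic Equations and Related Topics, Academic Press, 1986, 181--192.

\bibitem{Mer} K. G. Merryfield, \emph{On the area integral, Carleson measures and $H^p$ in the polydisc}, Indiana Univ. Math. J. \textbf{34} (1985), 663--685.

\bibitem{MRS} D. M\"uller, F. Ricci and E. M. Stein, \emph{Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I}, Invent. Math. \textbf{119} (1995), 199--233.

\bibitem{Sat} S. Sato, \emph{Hardy spaces on homogeneous groups and Littlewood--Paley functions}, arXiv:1905.04015.

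\bibitem{Ste} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Str} R. S. Strichartz, \emph{Self-similarity on nilpotent Lie groups}, Contemp. Math. \textbf{140} (1992), 123--157.

\bibitem{StrTor} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{Tys} J. T. Tyson, \emph{Global conformal Assouad dimension in the Heisenberg group}, Conform. Geom. Dyn. \textbf{12} (2008), 32--57.

\bibitem{Uch} A. Uchiyama, \emph{A maximal function characterization of $H^p$ on the space of homogeneous type}, Trans. Amer. Math. Soc. \textbf{262} (1980), 579--592.

\end{thebibliography}

\end{document}
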